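\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Phase transitions for globally coupled doubling maps]{Infinitely many phase transitions for globally coupled doubling maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

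\begin{abstract}
Given an integer $N\ge2$ and $\ep\in[0,1/2)$, let $F_{\ep,N}$ be the piecewise affine expanding map of $\T^N$ formed by $N$ doubling maps with mean-field coupling of strength $\ep$. Let $\nu_N(\ep)$ be its number of ergodic absolutely continuous invariant probability measures. When $N=4$, S\'elley [2018, Discrete Contin.\ Dyn.\ Syst.] conjectured that new symmetric invariant sets appear at infinitely many critical couplings as $\ep\to1/2$. In this paper we prove that this is so. Using Thue--Morse words we construct, for each $\ell\ge1$, a family of $2^{\ell-1}$ essentially disjoint symmetric invariant sets, and we find their critical coupling $\ep_\ell=1-\frac12\,2^{1/2^{\ell+1}}$: (i) if $\ep<\ep_\ell$, then these sets are Lebesgue null; (ii) if $\ep\ge\ep_\ell$, then each of them carries an absolutely continuous invariant probability measure. Hence $\nu_4(\ep)>1/(12(1-2\ep))$. Moreover, for $N=2^kq$ with $k\ge2$ and $q$ odd we determine exactly when the construction can be continued forever, and in that case $\nu_N(\ep)\ge c_N(1-2\ep)^{1-k}$.
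\end{abstract}

\maketitle

\section{Introduction}

Given $N\ge2$ and $\ep\in[0,1/2)$, let $F=F_{\ep,N}$ be the system of \emph{globally coupled doubling maps} on $\T^N=(\R/\Z)^N$, defined by
\begin{equation}\label{eq:F}
F(u)_i=2u_i+\frac{2\ep}{N}\sum_{j=1}^N g(u_j-u_i),\qquad 1\le i\le N.
\end{equation}
Here $g$ is $1$-periodic, with $g(x)=x$ for $|x|<1/2$ and $g(1/2)=0$. The indices $i$ are called \emph{sites}. The map $F$ is piecewise affine, and its derivative is a symmetric matrix with eigenvalues $2$ and
\[
\beta:=2(1-\ep)\in(1,2].
\]
So $F$ is expanding. By a theorem of Tsujii \cite{Tsujii}, the number $\nu_N(\ep)$ of its ergodic absolutely continuous invariant probability measures (\emph{acips}) is positive and finite. Note that $F$ commutes with the permutations of the sites and with the inversion $u\mapsto-u$. A set is called \emph{symmetric} if all of these maps preserve it, and a set $E$ is called \emph{invariant} if $F(E)\subset E$.

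The model goes back to Koiller and Young \cite{KY}. The acip is unique for weak coupling, and the loss of uniqueness at stronger coupling is viewed as a deterministic phase transition (see the survey \cite{Tanzi}). For $N=2$ this loss never happens \cite{F14}, although the acip ceases to be mixing \cite{SB}. For $N=3$ it happens for all $\ep\ge\frac{4-\sqrt{10}}2$, as shown by Fernandez \cite{F14} and by S\'elley and B\'alint \cite{SB}, who conjectured that $\nu_3(\ep)=6$ in this whole range. Fernandez \cite{F20} gave computer-assisted proofs of non-uniqueness for $N\le6$, and further analytic constructions can be found in \cite{FS,FV}. In these works the acips are told apart by a broken symmetry. For four sites the basic result is the following.

\begin{theorem}[\cite{Selley}]
Let $N=4$, and let $\ep^*\approx0.397$ be the real root of $4x^3-14x^2+15x-4=0$. If $\ep\in[\ep^*,1/2)$, then $F$ has six disjoint invariant sets which are permuted by the symmetries, and $\nu_4(\ep)\ge6$.
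\end{theorem}

In the same paper S\'elley found a nontrivial symmetric invariant set, shaped by a Lorenz map of slope $\beta$. She conjectured that ergodicity keeps breaking down as $\ep\to1/2$: there should be countably many further critical couplings, at each of which new symmetric invariant sets appear (see \cite[Sections 1 and 3, and Conjecture 2]{Selley}). To our knowledge, $\nu_N$ was not known to be unbounded for any $N$.

We approach this problem with the method that Cai, Kong, Li and Zhang \cite{CKLZ}, following Kong and Li \cite{KL}, used for unique codings of fat Sierpinski gaskets. They write a coding as a matrix whose rows are one-dimensional $\beta$-expansions and whose columns have a constant sum. The rows are then controlled through inequalities for the tails of Thue--Morse words. It turns out that $F$ has a coding of the same kind.

From now on let
\[
N=2^kq\quad\textrm{with } k\ge2\textrm{ and }q\textrm{ odd},\qquad M:=N/2,
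\]
and let
\[
H:=\Big\{x\in\R^N:\sum_{i}x_i=\frac{M}{\beta-1}\Big\},\qquad \Delta:=H\cap\Big(0,\frac1{\beta-1}\Big)^N.
\]
An \emph{arrangement} is a bijection $m:i\mapsto m_i$ from the sites onto $\Z_N=\Z/N\Z$. We consider the configurations
\begin{equation}\label{eq:chart}
u_i=\theta+\frac{m_i+(\beta-1)x_i}{N},\qquad \theta\in\T,\quad x\in\Delta,
\end{equation}
which have one site in each of $N$ equal arcs. Put $m(0)=m$ and $x(0)=x$. The \emph{partner} of $i$ at time $t$ is the site $i^*$ with $m_{i^*}(t)=m_i(t)+M$. If there is no \emph{tie} $x_i(t)=x_{i^*}(t)$, we set
\begin{equation}\label{eq:rec}
d_i(t)=\begin{cases}1&\textrm{if }x_i(t)>x_{i^*}(t),\\ 0&\textrm{if }x_i(t)<x_{i^*}(t),\end{cases}
\qquad
\begin{aligned}x_i(t+1)&=\beta x_i(t)-d_i(t),\\ m_i(t+1)&=2m_i(t)+d_i(t).\end{aligned}
\end{equation}
We will see in Lemma \ref{lem:coding} that \eqref{eq:rec} describes the $F$-orbit of $u$ while $x(t)$ stays in $\Delta$. If it stays there forever, then row $i$ of the matrix $(d_i(t))$ is a $\beta$-expansion of $x_i$, and every column has sum $M$. We also define $d_i(-1),\ldots,d_i(-k)\in\set{0,1}$ by the case $t=0$ of
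\begin{equation}\label{eq:past}
m_i(t)\equiv\sum_{j=1}^k2^{j-1}d_i(t-j)\pmod{2^k}.
\end{equation}
By \eqref{eq:rec}, this congruence then holds for all $t\ge0$.

Let $(\tau_r)_{r\ge0}=01101001\ldots$ be the Thue--Morse sequence, given by $\tau_0=0$ and $\tau_{r+2^j}=1-\tau_r$ for $0\le r<2^j$.

\begin{definition}\label{def:sets}
Let $\ell\ge0$ and $P:=k2^\ell$. A \emph{schedule of level $\ell$} is a set $\Phi\subset\Z$ made of $k$ residue classes modulo $P$, one inside each residue class modulo $k$. Times in $\Phi$ are \emph{free}, and all other times are \emph{forced}. For $t\in\Z$ let $\iota(t)$ be the unique integer in $[0,2^\ell)$ with $t-k\iota(t)\in\Phi$.

Let $\K(\Phi,m)$ be the set of $x\in\Delta$ such that no tie ever occurs, $x(t)\in\Delta$ for all $t\ge0$, and at every forced time $t\ge0$,
\begin{equation}\label{eq:rule}
d_i(t)+\tau_{\iota(t)}\equiv d_i(t-k)+\tau_{\iota(t)-1}\pmod 2\qquad\textrm{for all }i.
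\end{equation}
Let $K_\Phi\subset\T^N$ be the set of all configurations \eqref{eq:chart} with $x\in\K(\Phi,m)$, where $\theta$ and $m$ are arbitrary. The \emph{Thue--Morse set} of $\Phi$ is the finite union $E_\Phi:=\bigcup_{t\in\Z}K_{\Phi-t}$.
\end{definition}

Condition \eqref{eq:rule} says that each row, read along any residue class modulo $k$, is a concatenation of the word $\tau_0\ldots\tau_{2^\ell-1}$ and its reflection, and that these words begin at the free times.

\begin{definition}
The \emph{critical coupling of level $\ell$} is
\[
\ep_\ell(N):=1-\tfrac12\,2^{1/(k2^\ell)}.
\]
Equivalently, $\ep\ge\ep_\ell(N)$ if and only if $\beta^P\le2$.
\end{definition}

The values $\ep_\ell(4)$ increase to $1/2$; see Table \ref{tab}. They are the couplings at which the Lorenz map of \cite[Section 4.1]{Selley} doubles its number of mixing components (cf.~\cite{Parry}).

\begin{table}[h]
\centering
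\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
$\ell$&0&1&2&3&4&5&6\\\hline
$\ep_\ell(4)\approx$&0.29289&0.40540&0.45475&0.47786&0.48905&0.49456&0.49729\\\hline
number of sets $E_\Phi$&1&1&2&4&8&16&32\\\hline
\end{tabular}
\medskip
\caption{The first critical couplings for $N=4$.}\label{tab}
\end{table}

Our main result establishes the cascade predicted by S\'elley.

\begin{theorem}\label{th:four}
Let $N=4$ and $\ep\in[0,1/2)$. For every schedule $\Phi$ of level $\ell$, the set $E_\Phi$ is symmetric and invariant.
\begin{enumerate}[{\rm(i)}]
\item If $\ep<\ep_\ell(4)$, then $E_\Phi$ has Lebesgue measure zero.
\item If $\ep\ge\ep_\ell(4)$, then $E_\Phi$ has positive Lebesgue measure and carries an ergodic acip.
\item If $\ell\ge1$, then the schedules of level $\ell$ form $2^{\ell-1}$ translation classes. The corresponding sets $E_\Phi$ are pairwise disjoint up to null sets, and each contains two of the sets of level $\ell+1$.
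\end{enumerate}
In particular,
\[
\nu_4(\ep)>\frac{1}{12(1-2\ep)}.
\]
\end{theorem}

The set of level zero plays the part of the symmetric set in \cite{Selley}, and we claim no novelty for its existence. The cascade also occurs in arbitrarily large systems, where it is governed by an arithmetic condition.

\begin{theorem}\label{th:general}
Let $N=2^kq$ with $k\ge2$ and $q$ odd, and let $\Phi$ be a schedule of level $\ell\ge1$.
\begin{enumerate}[{\rm(i)}]
\item If $q=1$ and $\ep\ge\ep_\ell(N)$, then $E_\Phi$ carries an ergodic acip.
\item If $\gcd(q,2^{k2^{\ell-1}}-1)=1$ and $1-2\ep\le(2^{\ell+7}k^2N^2)^{-1}$, then $E_\Phi$ carries an ergodic acip.
\item If $\gcd(q,2^{k2^{\ell-1}}-1)>1$, then $E_\Phi$ has Lebesgue measure zero for every $\ep$.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} we have $\nu_N(\ep)\ge2^{(k-1)\ell}/k$. Hence, if $q$ is coprime to $2^{k2^j}-1$ for all $j\ge0$, then there exists $c_N>0$ such that
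\[
\nu_N(\ep)\ge c_N(1-2\ep)^{1-k}\qquad\textrm{for all }\ep\in[0,1/2).
\]
\end{theorem}

The last statement covers every power of two $N\ge4$, and also for example $N=28,44,52,76$.

Two difficulties here are absent from \cite{CKLZ}. A digit is chosen by comparing two rows, and which rows are compared depends on the past. Also, we need sets of positive Lebesgue measure, so all $N-1$ directions of $H$ must be confined at once. On the other hand, the reason why there are many sets is a familiar one. As in a product of tent maps, several period-doubled cycles run side by side and keep their relative phases. Pumari\~no, Rodr\'iguez and Vigil \cite{PRV} used renormalization to obtain many coexisting attractors for a different family of planar piecewise linear maps.

Section \ref{sec:char} sets up the coding and collects the properties of $K_\Phi$ that hold for all $\ep$. Section \ref{sec:power} treats $N=2^k$. In Section \ref{sec:four} we show that the critical couplings are sharp for $N=4$ and prove Theorem \ref{th:four}. The proof of Theorem \ref{th:general} is completed in Section \ref{sec:general}.

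\section{Characterization of $K_\Phi$}\label{sec:char}

The recursion \eqref{eq:rec} makes sense for any $x\in H$ until a tie occurs. Partners receive different digits, so $m(t+1)$ is again an arrangement and $x(t+1)\in H$. Given $m$, we call $x\in H$ \emph{generic} if no tie ever occurs and no $x_i(t)$ equals $0$ or $1/(\beta-1)$. For each $t$ the vector $x(t)-\beta^tx$ takes finitely many values. So the non-generic points lie in countably many hyperplanes of $H$.

\begin{lemma}\label{lem:coding}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $u$ is given by \eqref{eq:chart} and there is no tie at time $0$, then
\[
F(u)_i=2\theta+\frac{m_i(1)+(\beta-1)x_i(1)}N.
\]
\item For $t\ge0$, the vectors $x(t)$ and $d(t)$ depend only on $u$, and not on its representation \eqref{eq:chart}.
\item A generic $x\in H$ satisfies $x(t)\in\Delta$ for all $t\ge0$ if and only if $(x(t))$ is bounded. In this case
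\begin{equation}\label{eq:expansion}
x(t)=\sum_{r\ge t}\beta^{t-r-1}d(r).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\beta-1$, so that $2\ep=1-\eta$ and $|\eta(x_j-x_i)|<1$.

(i) Fix $i$. We have $Ng(u_j-u_i)=r_j+\eta(x_j-x_i)$ for an integer $r_j\equiv m_j-m_i\pmod N$. For $j\ne i^*$ these integers run once through $-(M-1),\ldots,M-1$. For the partner, $r_{i^*}=M$ if $x_{i^*}<x_i$, and $r_{i^*}=-M$ otherwise. Since $\eta\sum_jx_j=M$, summing over $j$ gives
\[
\sum_jg(u_j-u_i)=d_i(0)-\eta x_i.
\]
Now (i) follows from \eqref{eq:F} and the identity $2\eta x_i+(1-\eta)(d-\eta x_i)=d+\eta(\beta x_i-d)$.

(ii) Let $(\theta,m,x)$ and $(\theta',m',x')$ both represent $u$. The two arrangements record the cyclic order of the points $u_i$, so $m_i'-m_i$ does not depend on $i$. Then the numbers $\eta(x_i-x_i')\in(-1,1)$ are congruent modulo $N$, and hence equal. Their sum is zero, so $x=x'$. A common shift of the $m_i$ does not affect partners, and \eqref{eq:rec} turns it into another common shift. This proves (ii).

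(iii) If $(x(t))$ is bounded, then iterating \eqref{eq:rec} gives \eqref{eq:expansion}. Thus $0\le x_i(t)\le1/\eta$, and genericity makes both inequalities strict. The converse is clear.
\end{proof}

Note that $M\equiv2^{k-1}\pmod{2^k}$ and $M\equiv0\pmod q$. So by \eqref{eq:past}, the partner $i^*$ of $i$ at time $t$ is characterized by
\begin{equation}\label{eq:partner}
\begin{gathered}
d_{i^*}(t-k)\ne d_i(t-k),\qquad d_{i^*}(r)=d_i(r)\quad\textrm{for }t-k<r<t,\\
m_{i^*}(t)\equiv m_i(t)\pmod q.
\end{gathered}
\end{equation}

Fix a schedule $\Phi$ of level $\ell$. We define
\[
\si_i(t):=d_i(t)-\tfrac12,\qquad e(t):=(-1)^{\tau_{\iota(t)}},\qquad b_i(t):=e(t)\si_i(t).
\]
Then \eqref{eq:rule} reads $b(t)=b(t-k)$. Also put
\begin{equation}\label{eq:Theta}
\Theta(t):=\sum_{r=\iota(t)}^{2^\ell-1}(-1)^{\tau_r}\beta^{-k(r-\iota(t))},\qquad
\La=\La_\ell:=\prod_{j=0}^{\ell-1}\big(1-\beta^{-k2^j}\big)>0.
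\end{equation}
At a free time we have $e(t)=1$ and $\Theta(t)=\La$.

Once a row has begun a Thue--Morse word, the rest of that word is prescribed. We subtract these prescribed digits from the expansion \eqref{eq:expansion}, and define the \emph{remainder}
\begin{equation}\label{eq:z}
z_i(t):=x_i(t)-\frac1{2(\beta-1)}-\sum_{\substack{t\le r<t+k\\ r\notin\Phi}}\beta^{t-r-1}\Theta(r)\,b_i(r-k).
\end{equation}
By \eqref{eq:past}, the vector $z(t)-x(t)$ depends only on $m(t)$ and on $t$ modulo $P$. Each $b(r)$ has coordinate sum zero. So $x\mapsto z(0)$ is a translation from $H$ onto $\set{z\in\R^N:\sum_iz_i=0}$.

The next proposition is the basis of all later sections.

\begin{proposition}\label{prop:char}
Let $x\in H$ be generic. Then $x\in\K(\Phi,m)$ if and only if \eqref{eq:rule} holds at all forced times $t\ge0$ and $(z(t))$ is bounded. Furthermore, the following statements hold for $t\ge0$.
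\begin{enumerate}[{\rm(i)}]
\item If $t$ is free, then $d_i(t)=1$ if and only if $z_i(t)>z_{i^*}(t)$, and
\[
z(t+1)=\beta z(t)-\La\si(t).
\]
\item If $t$ is forced and \eqref{eq:rule} holds at time $t$, then $z(t+1)=\beta z(t)$.
\item If $t$ is forced and $\beta|z_i(t)-z_{i^*}(t)|<e(t)\Theta(t)$ for all $i$, then \eqref{eq:rule} holds at time $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement follows from Lemma \ref{lem:coding} (iii). Let $\chi(t)=1$ if $t$ is forced, and $\chi(t)=0$ if $t$ is free. By \eqref{eq:Theta} we have $\Theta(t)=e(t)+\chi(t+k)\beta^{-k}\Theta(t+k)$. Then \eqref{eq:rec} and \eqref{eq:z} give
\begin{equation}\label{eq:zrec}
\begin{split}
z(t+1)-\beta z(t)&=-\si(t)+\chi(t)\Theta(t)b(t-k)-\chi(t+k)\beta^{-k}\Theta(t+k)b(t)\\
&=\Theta(t)\big(\chi(t)b(t-k)-b(t)\big).
\end{split}
\end{equation}
By \eqref{eq:partner}, the sums in \eqref{eq:z} for $i$ and for $i^*$ can differ only in the term $r=t$. Hence
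\begin{equation}\label{eq:diff}
x_i(t)-x_{i^*}(t)=z_i(t)-z_{i^*}(t)+2\chi(t)\beta^{-1}\Theta(t)b_i(t-k).
\end{equation}
These two identities yield (i) and (ii). Under the assumption of (iii), the right-hand side of \eqref{eq:diff} has the sign of $e(t)b_i(t-k)$. So $\si_i(t)=e(t)b_i(t-k)$, which is \eqref{eq:rule}.
\end{proof}

To pass from invariant sets to measures we use the following result of Tsujii \cite{Tsujii}. It applies to $F$, regarded as a map of the unit cube.

\begin{lemma}\label{lem:tsujii}
Let $T$ be a self-map of a bounded polyhedron in $\R^N$ which is affine and expanding on each piece of a finite partition into polyhedra. Then $T$ has finitely many ergodic acips. For Lebesgue almost every $u$, the measures $\frac1n\sum_{t<n}\delta_{T^tu}$ converge weakly to one of them.
\end{lemma}

\begin{proposition}\label{prop:basic}
Let $\ep\in[0,1/2)$, and let $\Phi$ be a schedule of level $\ell$.
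\begin{enumerate}[{\rm(i)}]
\item $K_\Phi$ is symmetric and $F(K_\Phi)\subset K_{\Phi-1}$. So $E_\Phi$ is symmetric and invariant.
\item If $\Phi'\subset\Phi$ is a schedule of level $\ell+1$, then $K_{\Phi'}\subset K_\Phi$.
\item If $\Phi'\ne\Phi$ is a schedule of level $\ell$, then $\Leb(K_\Phi\cap K_{\Phi'})=0$.
\item If $\Leb(K_\Phi)>0$, then $\mu(E_\Phi)=1$ for some ergodic acip $\mu$.
\end{enumerate}
Consequently, if $\Leb(K_\Phi)>0$ for all schedules of level $\ell$, then $\nu_N(\ep)$ is at least the number of translation classes of these schedules. This number is at least $2^{(k-1)\ell}/k$.
\end{proposition}

\begin{proof}
For each $m$, the map $(\theta,x)\mapsto u$ in \eqref{eq:chart} is affine and locally invertible. So null sets in $\Delta$ correspond to null sets in $\T^N$.

(i) If $x\in\K(\Phi,m)$, then $x(1)\in\K(\Phi-1,m(1))$, and Lemma \ref{lem:coding} (i) gives the inclusion. A permutation of the sites permutes the rows. The inversion replaces $(\theta,m_i,x_i)$ by $(-\theta,-1-m_i,\frac1{\beta-1}-x_i)$, and hence replaces every digit $d_i(t)$, $t\ge-k$, by $1-d_i(t)$. Both operations preserve the conditions in Definition \ref{def:sets}.

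(ii) This holds because $\tau_0\ldots\tau_{2^{\ell+1}-1}$ is the word $\tau_0\ldots\tau_{2^\ell-1}$ followed by its reflection.

(iii) There exists $a\in\set{0,\ldots,k-1}$ such that $\Phi$ and $\Phi'$ have no common element in $a+k\Z$. Take $u\in K_\Phi\cap K_{\Phi'}$, and recall Lemma \ref{lem:coding} (ii). Every $t>a$ with $t\equiv a\pmod k$ is forced for one of the two schedules. So $\si(t)=\pm\si(t-k)$, and by induction $\si(t)=\pm\si(a)$, with a sign depending only on $t$, $\Phi$ and $\Phi'$.

Now let $t>a$ with $t\not\equiv a\pmod k$. By \eqref{eq:partner}, partners at time $t$ received the same digit at the last time in $a+k\Z$, and hence also at time $a$. They receive different digits at time $t$. Thus $\langle\si(t),\si(a)\rangle=0$. Since $\si(a)$ has coordinate sum zero, \eqref{eq:expansion} shows that
\[
\langle x(a),\si(a)\rangle=\sum_{t\ge a}\beta^{a-t-1}\langle\si(t),\si(a)\rangle
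\]
does not depend on $u$. So $x$ lies in a finite union of hyperplanes of $H$.

(iv) A \emph{cylinder of order $t$} for $(\Phi,m)$ is the set of $x$ with $x(0),\ldots,x(t)\in\Delta$ and with prescribed columns $d(0),\ldots,d(t-1)$ which obey \eqref{eq:rule}. It is an open convex polytope in $H$. Let $\K_t$ be the union of the cylinders of order $t$. Then $\K_t$ decreases to $\K(\Phi,m)$. A point of the closure of $\K(\Phi,m)$ which is not in $\K(\Phi,m)$ must lie on the boundary of some $\K_t$. Therefore $\Leb(\overline{E_\Phi}\setminus E_\Phi)=0$.

By Lemma \ref{lem:tsujii}, the empirical measures of some $u\in K_\Phi$ converge to an ergodic acip $\mu$. By (i), $\mu$ is supported in $\overline{E_\Phi}$. Hence $\mu(E_\Phi)=1$.

Finally, by (iii) different translation classes give different acips. There are $2^{k\ell}$ schedules of level $\ell$, and each has at most $P=k2^\ell$ translates.
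\end{proof}

\section{Thue--Morse sets for $N=2^k$}\label{sec:power}

In this section we prove that the Thue--Morse sets have positive measure from the critical coupling on.

\begin{proposition}\label{prop:power}
Let $N=2^k$, and let $\Phi$ be a schedule of level $\ell\ge0$. If $\beta^P\le2$, then $\Leb(K_\Phi)>0$.
\end{proposition}

We need an estimate for the tails of Thue--Morse words, which is valid for every $q$. It is a numerical counterpart of the lexicographic inequalities in \cite{CKLZ} and \cite{KomLor}.

\begin{lemma}\label{lem:TM}
Suppose $\beta^P\le2$. Then every forced time $t$ satisfies
\[
e(t)\Theta(t)\ge\frac{\beta^{k\iota(t)}\La}{\beta^{P/2}-1}>2\beta^{k\iota(t)}\La.
\]
\end{lemma}

\begin{proof}
There are no forced times if $\ell=0$, so let $\ell\ge1$. Put $\rho=\beta^{-k}$. For $0\le j\le\ell$ and $0\le n<2^j$ let
\[
T_j(n):=(-1)^{\tau_n}\sum_{r=n}^{2^j-1}(-1)^{\tau_r}\rho^r,
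\]
so that $T_j(0)=\La_j$. For $1\le j\le\ell$ put $\omega_j=\rho^{2^{j-1}}$. Then $\omega_j\ge\beta^{-P/2}\ge1/\sqrt2$, and thus $\omega_j/(1-\omega_j)>2$. We prove by induction on $j\ge1$ that
\begin{equation}\label{eq:TM}
T_j(n)\ge\omega_j\La_{j-1}=\frac{\omega_j}{1-\omega_j}\La_j\qquad\textrm{for all }0<n<2^j.
\end{equation}
Let $h=2^{j-1}$, and recall that $\tau_{r+h}=1-\tau_r$ for $r<h$.

Case (I). $n=h$. Then $T_j(n)=\omega_jT_{j-1}(0)=\omega_j\La_{j-1}$. This is the only case when $j=1$.

Case (II). $n>h$. The induction hypothesis gives $T_j(n)=\omega_jT_{j-1}(n-h)>2\omega_j\La_{j-1}$.

Case (III). $n<h$. The induction hypothesis gives
\[
T_j(n)\ge T_{j-1}(n)-\omega_j\La_{j-1}>(2-\omega_j)\La_{j-1}>\omega_j\La_{j-1}.
\]

This proves \eqref{eq:TM}. The lemma follows, since $e(t)\Theta(t)=\beta^{k\iota(t)}T_\ell(\iota(t))$ and $\omega_\ell=\beta^{-P/2}$.
\end{proof}

When $N=2^k$, the last $k$ digits place the sites at the vertices of a $k$-dimensional cube, and partners are joined by the edges of one direction. The idea of the following proof is that comparing along one direction does not increase the largest difference along any other direction. Each direction can then be treated like a one-dimensional Lorenz map.

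\begin{proof}[Proof of Proposition \ref{prop:power}]
By \eqref{eq:past}, the map $i\mapsto(d_i(r))_{t-k\le r<t}$ is a bijection from the sites onto $\set{0,1}^k$ for every $t\ge0$. Let $a\in\Z_k$. We call two sites \emph{$a$-neighbours at time $t$} if their words differ exactly at the position $r\equiv a\pmod k$. By \eqref{eq:partner}, the partners at time $t$ are the $a$-neighbours for $a\equiv t$. Define
\[
L_a(t):=\max\set{|z_i(t)-z_j(t)|: i,j\textrm{ are $a$-neighbours at time }t},
\]
and let $s_a(t)$ be the largest $s\in\Phi$ with $s<t$ and $s\equiv a\pmod k$.

Fix $m$, and take a generic $x\in H$ with $|z_i(0)|<\La/2$ for all $i$. Such points form a set of positive measure in $H$. We prove by induction on $t$ that \eqref{eq:rule} holds at all forced times in $[0,t)$, and that
\begin{equation}\label{eq:L}
L_a(t)\le\beta^{t-s_a(t)-1}\La\qquad\textrm{for all }a\in\Z_k.
\end{equation}
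This is clear for $t=0$. Suppose it holds for $t$.

Case (I). $t$ is forced. For $a\equiv t$ we have $s_a(t)=t-k\iota(t)$. So \eqref{eq:L} and Lemma \ref{lem:TM} give
\[
\beta|z_i(t)-z_{i^*}(t)|\le\beta^{k\iota(t)}\La<e(t)\Theta(t).
\]
By Proposition \ref{prop:char}, \eqref{eq:rule} holds at time $t$ and $z(t+1)=\beta z(t)$. The column $d(t)$ equals $d(t-k)$ or its reflection, so all neighbour relations are unchanged. Also $s_a(t+1)=s_a(t)$ for every $a$. Hence \eqref{eq:L} holds for $t+1$.

Case (II). $t$ is free. First let $a\equiv t$. Then $s_a(t)=t-P$ and $s_a(t+1)=t$. The $a$-neighbours at time $t+1$ are the partners at time $t$. If $d_i(t)=1$, then Proposition \ref{prop:char} (i) and \eqref{eq:L} give
\[
z_i(t+1)-z_{i^*}(t+1)=\beta|z_i(t)-z_{i^*}(t)|-\La\in[-\La,(\beta^P-1)\La].
\]
Since $\beta^P\le2$, we obtain $L_a(t+1)\le\La$.

Next let $a\not\equiv t$, so that $s_a(t+1)=s_a(t)$. Two $a$-neighbours at time $t+1$ received the same digit at time $t$. They belong to two pairs of partners $\set{i,i^*}$ and $\set{j,j^*}$ at time $t$. We may name these sites so that $i,j$ are $a$-neighbours at time $t$, and so are $i^*,j^*$. By Proposition \ref{prop:char} (i), the difference of their remainders at time $t+1$ has modulus
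\[
\beta\,|\max(z_i,z_{i^*})-\max(z_j,z_{j^*})|\qquad\textrm{or}\qquad\beta\,|\min(z_i,z_{i^*})-\min(z_j,z_{j^*})|,
\]
where $z=z(t)$. Both numbers are at most $\beta\max(|z_i-z_j|,|z_{i^*}-z_{j^*}|)\le\beta L_a(t)$. This completes the induction.

The cube has diameter $k$ and $\sum_iz_i(t)=0$. So \eqref{eq:L} gives $|z_i(t)|\le2k\La$ for all $i$ and $t$. By Proposition \ref{prop:char} we conclude that $x\in\K(\Phi,m)$.
\end{proof}

\section{Critical couplings $\ep_\ell(N)$ for $N=4$}\label{sec:four}

Let $N=4$. Then $k=2$, and $H$ has dimension three. We will show that Proposition \ref{prop:power} is sharp in this case.

\begin{proposition}\label{prop:sharp}
Let $N=4$, and let $\Phi$ be a schedule of level $\ell\ge0$. If $\beta^P>2$, then $\Leb(K_\Phi)=0$.
\end{proposition}

\subsection{Dynamics of the remainder}
There are three ways to split the four sites into two pairs. To them we attach the coordinates
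\[
Y_1=\tfrac12(z_1+z_2-z_3-z_4),\quad Y_2=\tfrac12(z_1+z_3-z_2-z_4),\quad Y_3=\tfrac12(z_1+z_4-z_2-z_3).
\]
We say that $Y_j$ is \emph{kicked} at time $t$ if $Y_j(t+1)=\beta Y_j(t)-\La\sgn Y_j(t)$.

\begin{lemma}\label{lem:kick}
Let $x\in\K(\Phi,m)$. Then $Y(t)$ is bounded by a constant independent of $x$ and $t$, and it evolves as follows. At each free time one coordinate is \emph{resting}, and of the other two, the one with larger modulus is kicked. At any time, a coordinate that is not kicked is multiplied by $\beta$. The resting coordinate is the one kicked at the previous free time. At the first free time $t\ge0$, it is determined by $\Phi$ and $m$.
\end{lemma}

\begin{proof}
The bound holds because $x(t)\in\Delta$. Forced times are covered by Proposition \ref{prop:char} (ii). Let $t$ be free, and call resting the coordinate attached to the splitting into partners. By symmetry we may assume that this is $Y_1$. Note that
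\[
z_1-z_2=Y_2+Y_3,\qquad z_3-z_4=Y_2-Y_3.
\]
If $Y_2>|Y_3|$, then Proposition \ref{prop:char} (i) gives the digit $1$ to the sites $1$ and $3$. So $Y_2$ becomes $\beta Y_2-\La$, while $Y_1$ and $Y_3$ are multiplied by $\beta$. The cases $-Y_2>|Y_3|$ and $\pm Y_3>|Y_2|$ are similar. In each case the kicked coordinate is the one attached to the splitting of the sites by $d(t)$.

By \eqref{eq:partner}, the splitting into partners at time $t$ is the splitting by $d(t-1)$. By \eqref{eq:rule}, the columns $d(r)$ and $d(r-2)$ give the same splitting whenever $r\ge0$ is forced. Consecutive free times have opposite parity. So the splitting by $d(t-1)$ is the one made at the previous free time, if that time is nonnegative. Otherwise it is the splitting by $d(-1)$ or $d(-2)$, which is read from $m$.
\end{proof}

\subsection{From positive measure to interior points}
Recall the cylinders from the proof of Proposition \ref{prop:basic} (iv). Given $(\Phi,m)$ and an open convex set $Q_0\subset\Delta$, the \emph{pieces of $Q_0$ at time $t$} are the nonempty sets
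\[
\set{x(t):x\in Q_0\cap C},\qquad C\textrm{ a cylinder of order }t.
\]
They are counted with multiplicity, one for each $C$. Each piece is an open convex subset of $\Delta$, obtained from $Q_0\cap C$ by a homothety of ratio $\beta^t$. The arrangement $m(t)$ is constant on $C$. A point $x\in C$ belongs to $\K(\Phi,m)$ if and only if $x(t)\in\K(\Phi-t,m(t))$.

The next lemma is proved by a standard estimate of Lasota--Yorke type.

\begin{lemma}\label{lem:interior}
If $\vol\K(\Phi,m)>0$, then some set $\K(\Phi-t,m')$ contains almost every point of a ball in $H$.
\end{lemma}

\begin{proof}
Summing over the pieces $Q$ of $\Delta$ at time $t$, we define
\[
V_t:=\beta^{-3t}\sum_Q\vol Q,\qquad A_t:=\beta^{-3t}\sum_Q\area\partial Q.
\]
Then $V_t$ decreases to $V:=\vol\K(\Phi,m)$.

Choose $s\ge1$ with $\beta^s\ge22$. Consider the cylinders of order $s$ for all of the finitely many pairs $(\Phi-t,m')$. Their faces lie in a finite family of planes of the form $x_i=c$ or $x_i-x_j=c$, and these have at most ten directions. Let $\delta>0$ be the least distance between two distinct parallel planes of this family.

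The area of the sections of a convex set $Q$ in a fixed direction is a unimodal function, by Brunn's theorem, and it is at most $\frac12\area\partial Q$. So the sections of $Q$ by our planes of one direction have total area at most $\frac12\area\partial Q+\delta^{-1}\vol Q$. Each section is counted at most twice in the boundaries of the parts into which the cylinders cut $Q$. These parts are then dilated by $\beta^s$. Therefore
\[
A_{t+s}\le\beta^{-s}\big(11A_t+20\delta^{-1}V_t\big),
\]
and so $A:=\sup_jA_{js}<\infty$.

Suppose the conclusion of the lemma fails, and let $r>0$. By compactness there exists $c>0$ such that every ball of radius $r$ in $\Delta$ has volume at least $c\vol\Delta$ outside each of the sets $\K(\Phi-t,m')$. A convex set $Q$ containing no ball of radius $r$ satisfies $\vol Q\le r\area\partial Q$. Hence, when $s$ divides $t$, the pieces containing such a ball contribute at least $V_t-rA$ to $V_t$. Each of these pieces has at least a proportion $c$ of its volume outside $\K(\Phi-t,m(t))$. It follows that
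\[
V_t-V\ge c\,(V_t-rA).
\]
Letting $t\to\infty$ gives $V\le rA$. Since $r$ was arbitrary, we obtain $V=0$, a contradiction.
\end{proof}

\subsection{Phase transitions for $N=4$}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Suppose $\Leb(K_\Phi)>0$. By Lemma \ref{lem:interior}, after translating $\Phi$ we may assume that $\K(\Phi,m)$ contains almost every point of an open ball $Q_0\subset\Delta$. Then the pieces of $Q_0$ at time $t$ have total volume $\beta^{3t}\vol Q_0$. Almost every point of such a piece belongs to $\K(\Phi-t,m(t))$. Moreover, $Y_1,Y_2,Y_3$ are affine coordinates on each piece.

\textbf{Claim.} Some $Y_j$ vanishes at a point of some piece.

If not, then each $Y_j$ has constant sign on each piece. By Lemma \ref{lem:kick}, the column $d(t)$ takes at most two values on a piece at a free time. At a forced time it takes only one value. There are two free times in each period $P$, so there are at most $4^n$ pieces at time $nP$. Thus
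\[
8^n\vol Q_0\le\beta^{3nP}\vol Q_0\le4^n\vol\Delta\qquad\textrm{for all }n\ge0,
\]
which is impossible. This proves the claim.

By symmetry we may assume that a piece $Q$ meets the plane $Y_1=0$. The intersection is relatively open in this plane. We apply the evolution rule of Lemma \ref{lem:kick} to its points, with the first resting coordinate determined by $Q$. Outside countably many lines, $Y_2$ and $Y_3$ never vanish and the two moduli being compared are never equal. For such points $Y_1$ remains zero and is never kicked. So $Y_2$ and $Y_3$ are kicked alternately, each once in every $P$ steps. The values of $Y_2$ at the times of its kicks then form an orbit of the map
\[
y\mapsto\beta^Py-\beta^{P-1}\La\sgn y.
\]
A point with a bounded orbit under this map has the form $\beta^{P-1}\La\sum_{n\ge1}\pm\beta^{-nP}$. Since $\beta^P>2$, such points form a null set.

So $Q$ contains a point whose evolution is unbounded and involves only strict comparisons. For any given finite time, all nearby points receive the same kicks up to that time. Hence there is a nonempty open subset of $Q$ on which the evolution exceeds the bound in Lemma \ref{lem:kick}. This subset is disjoint from $\K(\Phi-t,m(t))$, a contradiction.
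\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
By Proposition \ref{prop:basic} (i), $E_\Phi$ is symmetric and invariant. Statement (i) is Proposition \ref{prop:sharp} applied to the translates of $\Phi$. Statement (ii) follows from Propositions \ref{prop:power} and \ref{prop:basic} (iv).

For (iii) let $\ell\ge1$, so that $P=2^{\ell+1}\ge4$. Every schedule is a translate of $\set{0,a}+P\Z$ for a unique odd $a$ with $0<a<P/2$. This gives $2^{\ell-1}$ classes, and their sets are essentially disjoint by Proposition \ref{prop:basic} (iii). The schedule $\set{0,a}+P\Z$ contains the schedules $\set{0,a}+2P\Z$ and $\set{0,a+P}+2P\Z$ of level $\ell+1$. These belong to the distinct classes labelled by $a$ and $P-a$. Now (iii) follows from Proposition \ref{prop:basic} (ii).

Finally, let $\ell$ be the largest integer, possibly negative, with $2^{\ell+1}\log\beta\le\log2$. Then $\nu_4(\ep)\ge2^{\ell-1}$. Indeed, this follows from (ii) and (iii) if $\ell\ge1$, and it is trivial otherwise. Since $\log\beta\le1-2\ep$, the maximality of $\ell$ gives
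\[
2^{\ell-1}>\frac{\log2}{8(1-2\ep)}>\frac1{12(1-2\ep)}.\qedhere
\]
\end{proof}

\section{Thue--Morse sets for $N=2^kq$}\label{sec:general}

When $q>1$, the last $k$ digits no longer determine a site, and the cube of Section \ref{sec:power} is not available. We first decide whether the comparisons made at free times connect all the sites. If they do, a quadratic estimate will confine the remainder.

\subsection{Connectivity of the comparisons}
By \eqref{eq:rec}, $-m_i(t)$ satisfies the same recursion as $x_i(t)$, with $\beta$ replaced by $2$. Since $2$ is invertible in $\Z_q$, we may define $\tilde\La,\tilde z_i(t)\in\Z_q$ by \eqref{eq:Theta} and \eqref{eq:z}, with $\beta$ replaced by $2$ and $x_i(t)$ by $-m_i(t)$. The identities \eqref{eq:zrec} and \eqref{eq:diff} remain valid in $\Z_q$. For $\ell\ge1$,
\begin{equation}\label{eq:unit}
\tilde\La=\prod_{j=0}^{\ell-1}\big(1-2^{-k2^j}\big)\textrm{ is a unit of }\Z_q\quad\Longleftrightarrow\quad\gcd\big(q,2^{k2^{\ell-1}}-1\big)=1,
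\end{equation}
because each $2^{k2^j}-1$ divides $2^{k2^{j+1}}-1$.

The \emph{state} of the site $i$ at time $t$ is the pair $(\mathbf b_i(t),y_i(t))$, where
\[
\mathbf b_i(t):=(b_i(r))_{t-k\le r<t},\qquad y_i(t):=2^{-t}\tilde z_i(t).
\]
The entries of $\mathbf b_i(t)$ are indexed by $r$ modulo $k$. By \eqref{eq:past} and the Chinese remainder theorem, at each time the states run exactly once through $\set{\pm\frac12}^{\Z_k}\times\Z_q$. On this set we define two maps. The \emph{flip} $\phi_t$ changes the sign of the entry $\mathbf b[t]$ of index $t$ modulo $k$. The \emph{shear} $\psi_t$ is
\[
\psi_t(\mathbf b,y):=(\mathbf b,\,y-\gamma_t\mathbf b[t]),\qquad\gamma_t:=2^{-t-1}\tilde\La.
\]
From \eqref{eq:partner}, \eqref{eq:zrec} and \eqref{eq:diff} we obtain the following description.
\begin{enumerate}[(a)]
\item At a forced time at which \eqref{eq:rule} holds, no state changes.
\item At a free time $t$, two sites are partners if and only if their states are related by $\phi_t$. The step from $t$ to $t+1$ exchanges the states within some of these pairs, and then applies $\psi_t$ to all states.
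\end{enumerate}

\begin{lemma}\label{lem:connected}
Suppose $\tilde\La$ is a unit of $\Z_q$. Let $0\le s_0<\cdots<s_k$ be consecutive free times, and suppose \eqref{eq:rule} holds at all forced times between them. Join two sites if they are partners at one of the times $s_j$. Then the resulting graph is connected.
\end{lemma}

\begin{proof}
Take a connected component, and let $U_j$ be the set of its states at time $s_j$. By (a) and (b),
\[
\phi_{s_j}(U_j)=U_j\quad(0\le j\le k),\qquad U_{j+1}=\psi_{s_j}(U_j)\quad(0\le j<k).
\]
The times $s_0,\ldots,s_{k-1}$ are distinct modulo $k$, and $s_k=s_0+P$. Note that $\phi_t$ commutes with $\psi_{t'}$ whenever $t\not\equiv t'\pmod k$. So the conditions for $j<k$ show that $U_0$ is invariant under all $k$ flips. Thus $U_0=\set{\pm\frac12}^{\Z_k}\times W$ for some nonempty $W\subset\Z_q$.

In the same way, the condition for $j=k$ shows that $\psi_{s_0}(U_0)$ is invariant under $\phi_{s_k}=\phi_{s_0}$. This means that $W-\gamma_{s_0}/2=W+\gamma_{s_0}/2$. Since $\gamma_{s_0}$ is a unit, it follows that $W=\Z_q$.
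\end{proof}

\subsection{Phase transitions for $N=2^kq$}

\begin{proposition}\label{prop:general}
Let $\Phi$ be a schedule of level $\ell\ge1$.
\begin{enumerate}[{\rm(i)}]
\item If $\tilde\La$ is a unit of $\Z_q$ and $P(\beta-1)\le(128kN^2)^{-1}$, then $\Leb(K_\Phi)>0$.
\item If $\tilde\La$ is not a unit of $\Z_q$, then $\Leb(K_\Phi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The assumption on $\beta$ implies
\begin{equation}\label{eq:small}
\beta^{2P}\le2,\qquad\beta^{P/2}-1\le\frac1{128kN^2},\qquad\beta^{4P}\Big(1-\frac1{32kN^2}\Big)\le1.
\end{equation}
Let $\|\cdot\|$ be the Euclidean norm, and put $R=4kN^{3/2}$. Let $x$ be generic, and suppose $\|z(t_0)\|\le R\La$ for some $t_0\ge0$. We claim that \eqref{eq:rule} holds at all forced times in $I=[t_0,t_0+2P)$, and that $\|z(t_0+2P)\|\le R\La$. By induction and Proposition \ref{prop:char}, it then follows that every generic $x$ with $\|z(0)\|\le R\La$ belongs to $\K(\Phi,m)$, which proves (i).

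Put $Z(t)=\beta^{t_0-t}z(t)/\La$. At a forced time at which \eqref{eq:rule} holds, $Z$ does not change. At each of the $2k$ free times $t\in I$ we have
\[
Z(t+1)=Z(t)-w_t\si(t),\qquad w_t=\beta^{t_0-t-1}\in[\tfrac12,1].
\]
So, as long as \eqref{eq:rule} has held since time $t_0$,
\begin{equation}\label{eq:move}
|Z_i(t)-Z_i(t_0)|\le k\qquad\textrm{for all }i.
\end{equation}
If $t\in I$ is forced, then \eqref{eq:move}, \eqref{eq:small} and Lemma \ref{lem:TM} give
\[
\beta|z_i(t)-z_{i^*}(t)|\le4(R+k)\La<128kN^2\La\le e(t)\Theta(t).
\]
By Proposition \ref{prop:char} (iii) and induction on $t$, \eqref{eq:rule} holds throughout $I$.

For a free time $t\in I$, let $D_t$ be the sum of $|Z_i(t)-Z_{i^*}(t)|$ over the $M$ pairs of partners. By Proposition \ref{prop:char} (i) we have $2\langle Z(t),\si(t)\rangle=D_t$. Thus
\[
\|Z(t+1)\|^2\le\|Z(t)\|^2-\frac{D_t}2+\frac N4.
\]
Write $r=\|Z(t_0)\|\le R$. The coordinates of $Z(t_0)$ have sum zero, so the largest and the smallest differ by at least $r/\sqrt N$. By Lemma \ref{lem:connected}, the two corresponding sites are joined by a path of fewer than $N$ distinct pairs, each consisting of partners at a free time in $I$. Together with \eqref{eq:move}, this gives $\sum_tD_t\ge r/\sqrt N-2kN$. Hence
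\[
\|Z(t_0+2P)\|^2\le r^2-\frac r{2\sqrt N}+\frac{3kN}2.
\]
The right-hand side is convex in $r$, and it is larger at $r=R$ than at $r=0$. So it is at most
\[
R^2-\frac{kN}2=R^2\Big(1-\frac1{32kN^2}\Big).
\]
By \eqref{eq:small} we obtain $\|z(t_0+2P)\|\le R\La$, as claimed.

(ii) There is a prime $p$ dividing $q$ such that $\tilde\La\equiv0\pmod p$. Fix $m$, and let $U$ be the set of sites with $y_i(0)\equiv0\pmod p$. This set has $N/p$ elements, and it depends only on $m$ and $\Phi$.

Take $x\in\K(\Phi,m)$. By (a) and (b), each $y_i(t)$ is constant modulo $p$, and $U$ is a union of pairs of partners at every free time $t\ge0$. So $\sum_{i\in U}\si_i(t)=0$ at these times. Proposition \ref{prop:char} now gives
\[
\sum_{i\in U}z_i(t)=\beta^t\sum_{i\in U}z_i(0)\qquad\textrm{for all }t\ge0.
\]
Since $(z(t))$ is bounded, we must have $\sum_{i\in U}z_i(0)=0$. Hence $\K(\Phi,m)$ lies in a hyperplane of $H$.
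\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Recall that $\beta-1=1-2\ep$ and $P=k2^\ell$. Statement (i) follows from Propositions \ref{prop:power} and \ref{prop:basic} (iv). In view of \eqref{eq:unit}, statements (ii) and (iii) follow from Propositions \ref{prop:general} and \ref{prop:basic} (iv). The assumptions of (i) and (ii) involve $\Phi$ only through its level. So in both cases Proposition \ref{prop:basic} gives $\nu_N(\ep)\ge2^{(k-1)\ell}/k$.

For the last statement, let $\ell$ be the largest integer with $2^{\ell+7}k^2N^2(1-2\ep)\le1$. The bound $\nu_N(\ep)\ge2^{(k-1)\ell}/k$ holds by (ii) if $\ell\ge1$, and trivially otherwise. By the maximality of $\ell$ we may take $c_N=k^{-1}(256k^2N^2)^{1-k}$.
\end{proof}

\begin{remark}
Theorem \ref{th:general} (iii) concerns only the Thue--Morse sets, and it does not say that $\nu_N$ is bounded. We do not know whether $\nu_N$ is unbounded for every even $N\ge4$; the first undecided case is $N=6$. Nor do we know whether the exponent $1-k$ is optimal.
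\end{remark}

\end{document}
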